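\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\diag}{\mathrm{diag}}

\title[A short proof of strong property (T)]{A short proof of strong property (T) for higher rank groups and their lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of de la Salle's theorem that higher rank groups and all their lattices have strong property (T), in its full form for two-step representations. The proof follows the powers of one diagonal element, and its only harmonic analysis is the Plancherel formula on a three-dimensional vector space. A single estimate covers all local fields, both $\SL_3$ and $\Sp_4$, groups with infinite center, and lattices. We need neither maximal compact subgroups, nor an exploration of the Weyl chamber, nor a bound on the measure of the cusps.
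\end{abstract}

\maketitle

\section{Introduction}

For a group with Kazhdan's property (T), the invariant vectors of a unitary representation can be reached by averaging, at a speed that does not depend on the representation. Lafforgue \cite{Laf08} discovered that for some groups this remains true for representations on Hilbert spaces whose norm grows at a small exponential rate. This is strong property (T). It arose from his work on the Baum--Connes conjecture, and it has become a tool in the Zimmer program \cite{BFH}.

Lafforgue proved it for simple groups whose Lie algebra contains $\mathfrak{sl}_3$. The other higher rank simple groups were treated by Liao \cite{Liao} over non-archimedean fields and by de Laat and de la Salle \cite{dLdlS15} over $\R$. Cocompact lattices inherit the property, while the other lattices required a new idea, found by de la Salle \cite{dlS}. The purpose of this paper is to give a simpler proof of the main theorem of \cite{dlS}, without using any of these results.

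We keep the terminology of \cite{dlS}. A \emph{higher rank simple group} is a connected simple Lie group of real rank at least $2$, possibly with infinite center, or the group of $F$-points of a connected almost $F$-simple algebraic group of $F$-rank at least $2$, where $F$ is any local field. A \emph{higher rank group} is a finite product of such groups.

\begin{thm}[de la Salle]\label{thm:T}
Lattices in higher rank groups have strong property (T).
\end{thm}

This is a special case of a statement about the following objects, introduced in \cite{dlS}.

\begin{defn}
A \emph{two-step representation} of a locally compact group $\Gamma$ consists of Banach spaces $X_0,X_1,X_2$ and strongly continuous maps $\pi_i\colon\Gamma\to B(X_i,X_{i+1})$, $i=0,1$, such that $\pi_1(g)\pi_0(h)$ depends only on the product $gh$. This operator is written $\pi(gh)$.
\end{defn}

By a length function we mean a nonnegative, symmetric, subadditive function that is bounded on compact sets. The group $\Gamma$ has \emph{property} (*) if, for every length function $\ell$, there are $s,\varepsilon,C>0$ and probability measures $m_n$ supported in $\{\ell\le n\}$ (whenever this set is nonempty) with the following property. For every two-step representation such that $X_1$ is a Hilbert space and $\|\pi_i(g)\|\le Le^{s\ell(g)}$ for all $g$ and $i$, there is $P_\pi\in B(X_0,X_2)$ with
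\begin{equation}\label{eq:star1}
\|\pi(m_n)-P_\pi\|\le CL^2e^{-\varepsilon n},
\end{equation}
and moreover
\begin{equation}\label{eq:star2}
\lim_n\|\pi(\delta_g*m_n*\delta_{g'})-\pi(m_n)\|=0\qquad(g,g'\in\Gamma).
\end{equation}

\begin{thm}[de la Salle]\label{thm:main}
Higher rank groups and their lattices have property \textup{(*)}.
\end{thm}

\subsection*{The argument}
We fix a suitable diagonal element $a$ of the higher rank group $G$ and study the convolutions $\phi*\delta_{a^n}*\psi$, where $\phi,\psi$ are smooth and compactly supported. Consider the elements $x\in G$ that can be inserted just before $a^n$ at an exponentially small cost, for all $\phi$ and $\psi$. They form a group $S$. This group contains the positive root subgroups, because these are contracted when they are moved across $a^n$ and are then absorbed by $\psi$.

The point is that $S$ also contains some negative root subgroups. In $\SL_3$, the smoothness of $\phi$ lets us insert an average over a short piece of the root subgroup $U_{31}$, and that of $\psi$ lets us insert an average over a very long piece of $U_{12}$. By the uncertainty principle, the two averages together force almost invariance under the commutator $U_{32}$. In the same way we get $U_{21}$, so $S$ is the whole group. Now $a\in S$ says that our sequence converges exponentially fast, and $S=G$ implies that the limit is invariant. For a lattice $\Gamma$, the measures $m_n$ are just the normalized restrictions of $\phi*\delta_{a^n}*\psi$ to $\Gamma$.

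\subsection*{Earlier work}
The proofs in \cite{Laf08,Liao,dLdlS15,dlS} rest on harmonic analysis in a maximal compact subgroup; see the survey \cite{ICM}. They follow zig-zag paths in the Weyl chamber to obtain convergence, and they need a second, harder argument for invariance. The groups $\SL_3$, $\Sp_4$ and $\widetilde{\Sp}_4(\R)$ are handled separately. For lattices, \cite{dlS} also proves and uses an exponential bound on the measure of the cusps. All these steps disappear here.

Several of our ingredients have precedents.
\begin{itemize}
\item Fourier analysis on an abelian unipotent subgroup is the classical route to property (T) and to the decay of unitary matrix coefficients \cite{BHV,HT,Oh}. Finite Fourier transforms play a related role in \cite{Laf09,Liao}.
\item Averages over root subgroups at different scales were used for isometric actions by Oppenheim \cite{Opp} and by de Laat and de la Salle \cite{dLdlS23}.
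\item Absorbing contracted elements in a smooth function is Lafforgue's version of the Mautner phenomenon \cite[Section 4]{Laf08}.
\item The factorizations of Section \ref{sec:prelim} are weighted Herz--Schur multipliers \cite{BF}. Lemma \ref{lem:induction} is a compactly supported variant of the induction in \cite{dlS}, and of Haagerup's induction of multipliers \cite{Haa}. The choice of fundamental domain is also taken from \cite{dlS}.
\end{itemize}
As in \cite{dlS}, we quote standard structure theory, and the theorem of Lubotzky, Mozes and Raghunathan \cite{LMR} to compare word lengths. The variants in which $X_1$ is not a Hilbert space (\cite[Theorems 1.4 and 1.5]{dlS}, and recently \cite{Yao}) are separate results, which we do not reprove.

Section \ref{sec:prelim} introduces $S$. Section \ref{sec:rank2} contains the main estimate and deals with $\SL_3$ and $\Sp_4$. Section \ref{sec:general} proves convergence for every higher rank group, and Section \ref{sec:lattices} deduces the theorems.

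\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
From now on $G=\prod_iG_i$ is a higher rank group, $\ell$ is its word length for a compact symmetric generating set, and $\Gamma$ is \emph{either $G$ itself or a lattice in $G$}. Both groups are unimodular. We fix a Haar measure $d\gamma$ on $\Gamma$ and normalize that of $G$ so that $G/\Gamma$ has volume $1$. There is a Borel set $\Omega\subset G$ with a probability measure $d\omega$ such that
\begin{equation}\label{eq:Omega}
\int_Gf=\int_\Omega\int_\Gamma f(\omega\gamma)\,d\gamma\,d\omega,\qquad\text{and}\qquad \ell(\omega)\le\ell(\omega\gamma)\quad(\omega\in\Omega,\ \gamma\in\Gamma).
\end{equation}
If $\Gamma=G$, take $\Omega=\{1\}$. Otherwise take any Borel fundamental domain and replace each of its points $\omega$ by a shortest element of $\omega\Gamma$, breaking ties with an enumeration of $\Gamma$.

Functions in $C_c(G)$ are real valued. We write convolution as a product and identify group elements with Dirac masses, so that $(g\phi h)(x)=\phi(g^{-1}xh^{-1})$. We put $\check\phi(x)=\phi(x^{-1})$. If $\psi\in C_c(G)$ is supported in a compact set $Q$, then
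\begin{equation}\label{eq:count}
\int_\Gamma|(g\psi)(\gamma)|\,d\gamma\le|\Gamma\cap Q^{-1}Q|\,\|\psi\|_\infty\qquad(g\in G),
\end{equation}
because any two points of $\Gamma\cap gQ$ differ by an element of $\Gamma\cap Q^{-1}Q$.

Write $G=G_\infty\times G_f$, where $G_\infty$ collects the archimedean factors, all regarded as real Lie groups. The \emph{field of a factor} is $F=\R$ for these, and the field of definition for the others. It carries the absolute value for which a ball has Haar measure comparable to its radius. The space of test functions is
\[\cD=\bigcup_KC_c^\infty(K\backslash G),\]
where $K$ runs over the compact open subgroups of $G_f$. It is stable under left and right translations and under $\phi\mapsto\check\phi$. If $u\colon F\to G_i$ is a continuous homomorphism from the field of $G_i$, and $\phi\in\cD$, then
\begin{equation}\label{eq:smooth}
\|u(t)\phi-\phi\|_\infty+\|\phi u(t)-\phi\|_\infty=O(|t|).
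\end{equation}
For $F=\R$ this is the mean value inequality. Otherwise the left side is bounded and vanishes near $0$.

\subsection{Two-step representations and a seminorm}
Let $0<s\le1$. Denote by $\cM_s$ the set of functions $c$ on $\Gamma$ that can be written
\[c(gh)=\langle\xi(h),\eta(g)\rangle\quad(g,h\in\Gamma),\qquad\text{with}\quad\|\xi(g)\|,\|\eta(g)\|\le e^{s\ell(g)},\]
for Borel maps $\xi,\eta$ from $\Gamma$ to a separable Hilbert space $\cH$. For $f\in C_c(G)$, set
\[\|f\|_s=\sup_{c\in\cM_s}\Big|\int_\Gamma f(\gamma)c(\gamma)\,d\gamma\Big|.\]

\begin{lemma}\label{lem:seminorm}
We have $\|\check f\|_s=\|f\|_s$ and $|\int_\Gamma f|\le\|f\|_s$. For every two-step representation of $\Gamma$ with $X_1$ a Hilbert space and $\|\pi_i(\gamma)\|\le Le^{s\ell(\gamma)}$,
\[\Big\|\int_\Gamma f(\gamma)\pi(\gamma)\,d\gamma\Big\|\le L^2\|f\|_s.\]
\end{lemma}
\begin{proof}
The set $\cM_s$ contains the constant $1$. It is stable under $c\mapsto\check c$, as one sees by exchanging $\check\xi$ and $\check\eta$ and passing to the conjugate Hilbert space. For the last claim, take unit vectors $x\in X_0$ and $y\in X_2^*$. Let $\xi(h)=L^{-1}\pi_0(h)x$, let $\cH$ be the closed span of these vectors, and let $\eta(g)\in\cH$ represent the functional $L^{-1}y\circ\pi_1(g)$ on $\cH$. The space $\cH$ is separable and $\xi,\eta$ are weakly continuous, hence Borel. So $\gamma\mapsto L^{-2}y(\pi(\gamma)x)$ belongs to $\cM_s$.
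\end{proof}

The next lemma is all that we need about induction.

\begin{lemma}\label{lem:induction}
Let $\phi,\psi\in C_c(G)$ be supported in a compact set $Q$, and let $c\in\cM_s$. The function $\tilde c(g)=\int_\Gamma(\phi g\psi)(\gamma)c(\gamma)\,d\gamma$ on $G$ satisfies
\[\tilde c(gh)=\langle\tilde\xi(h),\tilde\eta(g)\rangle\qquad(g,h\in G)\]
for continuous maps $\tilde\xi,\tilde\eta$ from $G$ to a Hilbert space, with
\[\|\tilde\xi(g)\|\le C_Q\|\psi\|_\infty e^{2s\ell(g)},\qquad\|\tilde\eta(g)\|\le C_Q\|\phi\|_\infty e^{2s\ell(g)},\]
where $C_Q$ does not depend on $c,\phi,\psi$. In particular,
\begin{equation}\label{eq:crude}
\|\phi g\psi\|_s\le C_Q^2\|\phi\|_\infty\|\psi\|_\infty e^{2s\ell(g)}.
\end{equation}
\end{lemma}
\begin{proof}
Define elements of $L_2(\Omega;\cH)$ by
\[\tilde\xi(h)(\omega)=\int_\Gamma(h\psi)(\omega\gamma)\,\xi(\gamma)\,d\gamma,\qquad
\tilde\eta(g)(\omega)=\int_\Gamma(\phi g)(\gamma\omega^{-1})\,\eta(\gamma)\,d\gamma.\]
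If $(h\psi)(\omega\gamma)\ne0$, then $\omega\gamma\in hQ$, and \eqref{eq:Omega} gives
\[\ell(\gamma)\le\ell(\omega)+\ell(\omega\gamma)\le2\ell(\omega\gamma)\le2\ell(h)+2\max_Q\ell.\]
With \eqref{eq:count}, this yields the stated bound for $\|\tilde\xi(h)(\omega)\|$ at every $\omega$, hence for $\|\tilde\xi(h)\|$. Applying the bound to $h\psi-h'\psi$ shows that $\tilde\xi$ is continuous. The same argument works for $\tilde\eta$, since $(\phi g)(\gamma\omega^{-1})=(g^{-1}\check\phi)(\omega\gamma^{-1})$. Finally, substituting $\gamma=\gamma_1\gamma_2$ and $y=\omega\gamma_2$,
\begin{align*}
\langle\tilde\xi(h),\tilde\eta(g)\rangle
&=\int_\Omega\int_\Gamma\int_\Gamma(\phi g)(\gamma_1\omega^{-1})\,(h\psi)(\omega\gamma_2)\,c(\gamma_1\gamma_2)\,d\gamma_1\,d\gamma_2\,d\omega\\
&=\int_\Gamma\int_G(\phi g)(\gamma y^{-1})\,(h\psi)(y)\,dy\;c(\gamma)\,d\gamma=\tilde c(gh).\qedhere
\end{align*}
\end{proof}

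\subsection{The group $S$}
Given $a\in G$, let $S$ be the set of $x\in G$ such that
\[\|\phi(x-1)a^n\psi\|_s=O(e^{-n/2})\quad\text{as }n\to+\infty,\qquad\text{for all }\phi,\psi\in\cD.\]
The implied constant may depend on $x,\phi,\psi$. We always assume that $4s\ell(a)\le1$.

\begin{lemma}\label{lem:S}
The set $S$ is a subgroup of $G$. It contains
\begin{enumerate}
\item every $x\in G_f$ such that $a^{-n}xa^n\to1$;
\item every $x=\exp Y$, where $Y$ lies in the Lie algebra of an archimedean factor and $\Ad(a)Y=\lambda Y$ with $\lambda\ge e$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim follows from the identities
\[\phi(xy-1)=(\phi x)(y-1)+\phi(x-1),\qquad\phi(x^{-1}-1)=-(\phi x^{-1})(x-1).\]
Next, $\phi(x-1)a^n\psi=\phi a^n\psi_n$, where the functions $\psi_n=(a^{-n}xa^n)\psi-\psi$ are supported in a fixed compact set. In case (1), $\psi_n=0$ for large $n$. In case (2), $\|\psi_n\|_\infty=O(e^{-n})$ by \eqref{eq:smooth}. We conclude by \eqref{eq:crude}.
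\end{proof}

\section{The groups $\SL_3$ and $\Sp_4$}\label{sec:rank2}

\subsection{Choice of $a$}
A connected almost $F$-simple group of $F$-rank at least $2$ receives an $F$-morphism with finite kernel from $\SL_3$ or $\Sp_4$ \cite[Proposition I.1.6.2]{Mar}. For a non-archimedean factor $G_i$, this gives a homomorphism $\rho_i\colon H_i\to G_i$, with $H_i=\SL_3(F)$ or $\Sp_4(F)$. For an archimedean factor, we apply the result to the adjoint group and obtain an embedding of Lie algebras. It integrates to $\rho_i\colon H_i\to G_i$, where $H_i$ is now the universal cover of $\SL_3(\R)$ or $\Sp_4(\R)$. In this case unipotent subgroups and positive diagonal matrices are lifted to $H_i$ by the exponential map. We realize $\Sp_4$ with the form $\left(\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right)$, and we use matrices of $H_i$ to denote their images in $G_i$.

Choose $\theta\in F$ with $|\theta|\ge e^5$, taking $\theta=e^5$ if $F=\R$. Put
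\[a_i=\diag(\theta,1,\theta^{-1})\qquad\text{or}\qquad a_i=\diag(\theta^2,\theta,\theta^{-2},\theta^{-1}),\]
according to the type of $H_i$, and let $a=(a_i)_i\in G$. This element is fixed from now on. In both types, a lift $w_i\in\rho_i(H_i)$ of the longest element of the Weyl group satisfies $w_ia_iw_i^{-1}=a_i^{-1}$.

Each root subgroup $U_\alpha=\{x_\alpha(t):t\in F\}$ of $H_i$ satisfies $ax_\alpha(t)a^{-1}=x_\alpha(\theta^kt)$ for an integer $k\neq0$. We have $k>0$ for the positive roots and $k=1$ for the roots $e_1-e_2$ and $e_2-e_3$ of $\SL_3$ and the root $e_1-e_2$ of $\Sp_4$. Conjugating by a power of $a$ to bring $t$ into the unit ball, we see that
\begin{equation}\label{eq:log}
\ell(x_\alpha(t))=O(\log(2+|t|)).
\end{equation}

\begin{prop}\label{prop:rank2}
If $s$ is small enough, then $S$ contains $\rho_i(H_i)$ for every $i$. In particular $a\in S$.
\end{prop}

\subsection{The main estimate}
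Let $F$ be the field of $G_i$, and equip $F^3$ with the maximum norm. For $t\in F$ define
\[A_t(y_0,y_1,y_2)=(y_0,\ y_1+ty_0,\ y_2+2ty_1+t^2y_0).\]

\begin{lemma}\label{lem:main}
Let $u\colon F\to G_i$ and $v\colon F^3\to G_i$ be continuous homomorphisms, not necessarily injective, such that
\[u(t)^{-1}v(y)u(t)=v(A_ty),\qquad a^{-1}u(t)a=u(t/\theta),\]
\[\ell(u(t))=O(\log(2+|t|)),\qquad\ell(v(y))=O(\log(2+\|y\|)).\]
If $s$ is small enough, then $v(0,z_1,z_2)\in S$ for all $z_1,z_2\in F$.
\end{lemma}

Fix $z_1,z_2$. For $R\ge1$, let $\E_r$ be the average over $\{r\in F:|r|\le R^{-1}\}$ and $\E_t$ the average over $\{t\in F:|t|\le R^4\}$. Consider the signed measures on $F^3$
\[\sigma=\E_r\big(\delta_{(r,z_1,z_2)}-\delta_{(r,0,0)}\big),\qquad\sigma_t=(A_t)_*\sigma.\]
We first bound their Fourier transforms $\hat\sigma_t(\chi)=\int\chi\,d\sigma_t$.

\begin{lemma}\label{lem:fourier}
We have $\E_t|\hat\sigma_t(\chi)|^2=O(R^{-2})$, uniformly over the characters $\chi$ of $F^3$.
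\end{lemma}
\begin{proof}
Fix a nontrivial character $\e$ of $F$. There is a constant $C$ such that
\begin{equation}\label{eq:character}
|\e(x)-1|\le C|x|,\qquad|x|\,|\E_r\e(rx)|\le CR\qquad(x\in F).
\end{equation}
For $F=\R$ this is a direct computation. Otherwise it holds because $\e$ is trivial near $0$, and $\E_r\e(rx)$ is the average of a character over a subgroup, which vanishes when $|x|/R$ is large.

Write $\chi(y)=\e(b_0y_0+b_1y_1+b_2y_2)$ and $p(t)=b_0+b_1t+b_2t^2$. Then $\chi(A_ty)=\e(y_0p(t)+y_1p'(t)+y_2b_2)$, so
\[\hat\sigma_t(\chi)=\big(\e(z_1p'(t)+z_2b_2)-1\big)\;\E_r\e(rp(t)).\]
This is zero if $p$ is constant. Otherwise $p$ has one or two roots $t_j$, counted with multiplicity, in an algebraic closure of $F$, to which we extend the absolute value. We have $p'(t)/p(t)=\sum_j(t-t_j)^{-1}$, and $b_2/p(t)=(t-t_1)^{-1}(t-t_2)^{-1}$ if $b_2\ne0$. So if $t$ is at distance at least $R^2$ from the roots, then
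\[|p'(t)|+|b_2|\le3R^{-2}|p(t)|,\]
and \eqref{eq:character} gives $|\hat\sigma_t(\chi)|=O(R^{-1})$. The other $t\in F$ lie in at most two sets of diameter at most $2R^2$. They make up a proportion $O(R^{-2})$ of the ball of radius $R^4$, and for them we use $|\hat\sigma_t(\chi)|\le2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
Let $z=v(0,z_1,z_2)$ and $\phi,\psi\in\cD$. Take $n$ large and $R=e^n$. Put
\[\phi_n=\E_r\,\phi v(r,0,0),\qquad\psi_n=\E_t\,u(t\theta^{-n})\psi.\]
These functions are supported in a fixed compact set. Since $|r|\le R^{-1}$ and $|t\theta^{-n}|\le R^{-1}$, they are within $O(e^{-n})$ of $\phi$ and $\psi$ in the uniform norm, by \eqref{eq:smooth}. Hence \eqref{eq:crude} gives
\[\|\phi(z-1)a^n\psi-\phi_n(z-1)a^n\psi_n\|_s=O(e^{-n/2}).\]
It remains to bound $I=\int_\Gamma\big(\phi_n(z-1)a^n\psi_n\big)\,c$, uniformly in $c\in\cM_s$.

Let $\tilde c,\tilde\xi,\tilde\eta$ be given by Lemma \ref{lem:induction} for $\phi,\psi,c$. Since $a^nu(t\theta^{-n})=u(t)a^n$ and $v(y)u(t)=u(t)v(A_ty)$,
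\[I=\E_t\int\tilde c\big(v(y)u(t)a^n\big)\,d\sigma(y)=\E_t\int\tilde c\big(u(t)v(y)a^n\big)\,d\sigma_t(y).\]
For $|t|\le R^4$ the support of $\sigma_t$ has norm $O(R^7)$, so it lies in the ball $B\subset F^3$ of radius $R^8$. Define $\Xi(y)=\tilde\xi(v(y)a^n)$ for $y\in B+B$, and $\Xi(y)=0$ elsewhere. Then
\[\tilde c\big(u(t)v(y)a^n\big)=\big\langle\Xi(y'+y),\ \tilde\eta(u(t)v(-y'))\big\rangle\qquad(y,y'\in B).\]
The elements of $G$ at which $\tilde\xi$ and $\tilde\eta$ are evaluated here have length at most $\kappa n$, where $\kappa$ depends only on $u,v,a$ and $\ell$. So all these vectors have norm at most $M=O(e^{2s\kappa n})$.

We now average over $y'\in B$. The Cauchy--Schwarz inequality and the Plancherel formula for Hilbert-valued functions on $F^3$ give
\begin{align*}
|I|^2&\le\frac{M^2}{|B|}\,\E_t\int_{F^3}\Big\|\int\Xi(y'+y)\,d\sigma_t(y)\Big\|^2dy'\\
&=\frac{M^2}{|B|}\int\E_t|\hat\sigma_t(\chi)|^2\,\|\hat\Xi(\chi)\|^2\,d\chi
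\ \le\ M^4\,\frac{|B+B|}{|B|}\,\sup_\chi\E_t|\hat\sigma_t(\chi)|^2.
\end{align*}
As $|B+B|\le8|B|$, Lemma \ref{lem:fourier} yields $|I|=O(e^{4s\kappa n-n})$. Thus $z\in S$ as soon as $8s\kappa\le1$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:rank2}}
By Lemma \ref{lem:S}, $S$ contains the positive root subgroups of $H_i$. We apply Lemma \ref{lem:main} to the pairs $(u,v)$ below. Its two relations are checked by multiplying matrices, and they lift to the universal cover because $\R\ltimes\R^3$ is simply connected. Its length bounds follow from \eqref{eq:log}.

For $\SL_3$, with matrix units $E_{jk}$, take
\begin{align*}
u(t)&=1+tE_{12},&v(y)&=1+y_0E_{31}+y_1E_{32},\\
\text{and then}\quad u(t)&=1-tE_{23},&v(y)&=1+y_0E_{31}+y_1E_{21}.
\end{align*}
This shows that $S$ contains $U_{-\alpha}$ for $\alpha=e_2-e_3$ and $\alpha=e_1-e_2$.

For $\Sp_4$, take
\[u(t)=\begin{pmatrix}1&t&0&0\\0&1&0&0\\0&0&1&0\\0&0&-t&1\end{pmatrix},\qquad
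v(y)=\begin{pmatrix}1&0&0&0\\0&1&0&0\\y_0&y_1&1&0\\y_1&y_2&0&1\end{pmatrix}.\]
This shows that $S$ contains $U_{-\alpha}$ for $\alpha=e_1+e_2$ and $\alpha=2e_2$.

In both cases, the reflections in the two roots $\alpha$ generate the Weyl group. The group generated by $U_\alpha$ and $U_{-\alpha}$ contains an element that permutes the root subgroups according to the reflection in $\alpha$. Every root is in the Weyl orbit of a positive root, so $S$ contains all the root subgroups, and these generate $H_i$. The last two sentences hold in the universal cover as well, since it is connected and its root subgroups are permuted through the adjoint action. \qed

\section{Extension to all higher rank groups}\label{sec:general}

We now fix $s$ as in Proposition \ref{prop:rank2}. If $G_i$ is archimedean, let $G_i^+$ be its identity component, which has finite index. Otherwise, let $G_i^+$ be the subgroup generated by the $F$-points of the unipotent radicals of the parabolic $F$-subgroups. It is closed, normal and cocompact, and the unipotent radicals of any two opposite proper parabolic $F$-subgroups suffice to generate it \cite[6.2 and 6.14]{BT}; see also \cite[I.1.5 and I.2.3]{Mar}. Put $G^+=\prod_iG_i^+$.

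\begin{lemma}\label{lem:Gplus}
The group $S$ contains $G^+$.
\end{lemma}
\begin{proof}
Suppose that $G_i$ is non-archimedean. Then $a_i$ is the value at $\theta$ of a nontrivial cocharacter, which $w_i$ inverts. This cocharacter defines two opposite proper parabolic $F$-subgroups. Their unipotent radicals $U$ and $w_iUw_i^{-1}$ can be labeled so that $a^{-n}xa^n\to1$ for $x\in U(F)$. We have $U(F)\subset S$ by Lemma \ref{lem:S} and $w_i\in S$ by Proposition \ref{prop:rank2}. So $G_i^+\subset S$.

Suppose that $G_i$ is archimedean. Since $a_i$ is the exponential of $\log\theta$ times an integer combination of coroots of $H_i$, the Lie algebra of $G_i$ is a sum of eigenspaces $\mathfrak g_k$ of $\Ad(a)$ with eigenvalues $\theta^k$, $k\in\Z$. By Lemma \ref{lem:S}, $\exp\mathfrak g_k\subset S$ for $k>0$. Conjugating by $w_i\in S$, we get the same for $k<0$. The subalgebra generated by these $\mathfrak g_k$ is nonzero and normalized by $\mathfrak g_0$. It is therefore an ideal, hence the whole Lie algebra. So the corresponding one-parameter subgroups generate $G_i^+$.
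\end{proof}

Normalize the Haar measure $dx$ of $G^+$ so that $G/G^+$ has volume $1$. Since $G$ is unimodular and $G/G^+$ is compact, $dx$ is invariant under conjugation by $G$, and $G^+$ is unimodular. Therefore the set
\[\cD_1=\Big\{\phi\in\cD:\ \phi\ge0,\ \int_{G^+}\phi(gx)\,dx=1\text{ for all }g\in G\Big\}\]
is stable under left and right translations and under $\phi\mapsto\check\phi$. Its elements have integral $1$. It is nonempty: take $f\ge0$ in $\cD$ that is positive on a compact set mapping onto $G/G^+$, and divide it by $g\mapsto\int_{G^+}f(gx)\,dx$. When $G=G^+$, the set $\cD_1$ simply consists of the smooth compactly supported probability densities.

Let $E$ be the Banach space obtained from $(C_c(G),\|\cdot\|_s)$ by separation and completion.

\begin{prop}\label{prop:limit}
There is $P\in E$ such that $\|\phi a^n\psi-P\|_s=O(e^{-n/2})$ for all $\phi,\psi\in\cD_1$.
\end{prop}
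\begin{proof}
Let $\phi,\psi\in\cD$. Since $a\in S$, we have $\|\phi a^{n+1}\psi-\phi a^n\psi\|_s=O(e^{-n/2})$. So $\phi a^n\psi$ converges at this rate to some $P(\phi,\psi)\in E$. By Lemma \ref{lem:Gplus},
\begin{equation}\label{eq:inv}
P(\phi x,\psi)=P(\phi,\psi)\qquad(x\in G^+).
\end{equation}
By \eqref{eq:crude} and the Banach--Steinhaus theorem, the linear map $P(\cdot,\psi)$ is continuous on each $C_c^\infty(K\backslash G)$.

We conclude as in the proof of the uniqueness of Haar measure. Let $\phi,\phi'\in\cD_1$, both left invariant under $K$, and put $f_x(g)=\phi'(g)\phi(gx)$ for $x\in G^+$. Then $(f_xx)(g)=\phi'(gx^{-1})\phi(g)$. The maps $x\mapsto f_x$ and $x\mapsto f_xx$ are continuous and compactly supported, with values in $C_c^\infty(K\backslash G)$, and their integrals over $G^+$ are $\phi'$ and $\phi$. By \eqref{eq:inv},
\[P(\phi',\psi)=\int_{G^+}P(f_x,\psi)\,dx=\int_{G^+}P(f_xx,\psi)\,dx=P(\phi,\psi).\]
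So $P(\phi,\psi)$ does not depend on $\phi\in\cD_1$. Finally, $w=(w_i)_i$ satisfies $a^{-1}=waw^{-1}$, so the isometry $f\mapsto\check f$ of $E$ sends $\phi a^n\psi$ to $(\check\psi w)a^n(w^{-1}\check\phi)$. Hence $P(\phi,\psi)$ does not depend on $\psi\in\cD_1$ either.
\end{proof}

\section{Lattices and conclusion}\label{sec:lattices}

\subsection{Word lengths on lattices}
Proposition \ref{prop:limit} already applies to lattices, but it involves the length $\ell$ of the ambient group. Higher rank groups have property (T), so their lattices are finitely generated \cite[Chapter 1 and \S3.5]{BHV}. The following theorem compares the two word lengths.

\begin{thm}[Lubotzky--Mozes--Raghunathan]\label{thm:LMR}
If $\Gamma$ is a lattice in $G$, with word length $\ell_\Gamma$, then $\ell_\Gamma(\gamma)=O(\ell(\gamma))$ for $\gamma\in\Gamma$.
\end{thm}

When all the factors are algebraic, this is the main theorem of \cite{LMR}. It is stated there for irreducible lattices, and every lattice is commensurable with a product of those. We include the reduction to this case, whose first step follows \cite{dlS}.

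\begin{proof}[Reduction to algebraic factors]
Let $Z$ be the product of the centers $Z_i$ of the factors that are connected Lie groups. Then $G/Z$ is open of finite index in a higher rank group with algebraic factors.

The group $\Gamma Z$ is discrete. Indeed, suppose that $g_k\in\Gamma Z$ tends to $1$. Its commutators with the finitely many generators of $\Gamma$ lie in $\Gamma$ and tend to $1$, so $g_k$ eventually centralizes $\Gamma$. By the Borel density theorem, $\Gamma$ has Zariski dense image in the adjoint group of each factor \cite[II.2.3 and II.2.5]{Mar}. So $g_k$ eventually lies in the center of $G$, which is discrete, and $g_k=1$. It follows that $\Gamma$ has finite index in $\Gamma Z$. We may thus assume that $Z\subset\Gamma$, and then $\Gamma/Z$ is a lattice in $G/Z$.

Next, $Z_i$ is undistorted in $G_i$. By the Iwasawa decomposition $G_i=KAN$ \cite[Theorems 6.31 and 6.46]{Kn}, the group $Z_i$ acts properly and cocompactly on the connected manifold $Y=G_i/AN$. Choose a $Z_i$-invariant Riemannian distance $d$ on $Y$. The function $(g,y)\mapsto d(gy,y)$ is continuous and $Z_i$-invariant in $y$, so it is bounded on $Q\times Y$ for every compact $Q\subset G_i$. The triangle inequality then gives $d(gy,y)=O(\ell(g))$. By the \v{S}varc--Milnor lemma, $Z_i$ is finitely generated and its word length is $O(\ell)$.

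Now let $\gamma\in\Gamma$. Applying \cite{LMR} to $\Gamma/Z$ and lifting a word, we write $\gamma=\gamma'z$ with $z\in Z$ and $\ell_\Gamma(\gamma')=O(\ell(\gamma))$. Then $\ell(z)=O(\ell(\gamma))$, and so $\ell_\Gamma(z)=O(\ell(\gamma))$ by the previous paragraph.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Again $\Gamma$ is $G$ or a lattice. Fix $\phi\in\cD_1$, and let $f_k=\phi a^k\phi$, a probability density on $G$. By Lemma \ref{lem:seminorm}, $f\mapsto\int_\Gamma f$ extends continuously to $E$. If $\tau$ is its value at $P$, then
\[\tau_k:=\int_\Gamma f_k=\tau+O(e^{-k/2}).\]
We claim that $\tau=1$. For $\omega\in\Omega$ we have $\omega^{-1}\phi\in\cD_1$, so $\int_\Gamma f_k(\omega\gamma)\,d\gamma\to\tau$ by Proposition \ref{prop:limit}. These integrals are bounded uniformly in $k$ and $\omega$ by \eqref{eq:count}, because $f_k$ is an average of left translates of $\phi$. Their average over $\Omega$ is $1$ by \eqref{eq:Omega}. The claim follows by dominated convergence.

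For large $k$, then, $\mu_k=\tau_k^{-1}f_k(\gamma)\,d\gamma$ is a probability measure on $\Gamma$, on whose support $\ell=O(k)$. For $g,g'\in\Gamma$, the measure $g\mu_kg'$ has density $\tau_k^{-1}(g\phi)a^k(\phi g')$, and Proposition \ref{prop:limit} gives
\begin{equation}\label{eq:final}
\|\tau_k^{-1}(g\phi)a^k(\phi g')-P\|_s=O(e^{-k/2}).
\end{equation}

Let $\ell'$ be any length function on $\Gamma$. There is $b\ge1$ such that $\ell'\le b(\ell+1)$ on $\Gamma$. This follows from subadditivity, together with Theorem \ref{thm:LMR} if $\Gamma$ is a lattice. So there is $D>0$ such that $\mu_k$ is supported in $\{\ell'\le Dk\}$ for large $k$. We set $m_n=\mu_{\lfloor n/D\rfloor}$ for large $n$.

Consider a two-step representation of $\Gamma$ with $X_1$ a Hilbert space and $\|\pi_i(\gamma)\|\le Le^{(s/b)\ell'(\gamma)}$. Then $\|\pi_i(\gamma)\|\le eLe^{s\ell(\gamma)}$. By Lemma \ref{lem:seminorm}, $f\mapsto\int_\Gamma f\pi$ extends to a map $E\to B(X_0,X_2)$ of norm at most $e^2L^2$. Let $P_\pi$ be the image of $P$. Then \eqref{eq:final} with $g=g'=1$ gives \eqref{eq:star1}, with $\varepsilon=1/(2D)$ and a constant $C$ independent of $\pi$ and $L$. With general $g,g'$ it gives \eqref{eq:star2}. For the finitely many remaining $n$, take for $m_n$ any Dirac mass in $\{\ell'\le n\}$ and enlarge $C$. \qed

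\subsection{Proof of Theorem \ref{thm:T}}
Let $\Gamma$ be a lattice and $\ell'$ a length function on it. Strong property (T) asks for $s'>0$ such that the following holds for every $c\ge0$. Complete $C_c(\Gamma)$ for the norm $\sup_\pi\|\pi(f)\|$, where $\pi$ runs over the representations on Hilbert spaces with $\|\pi(\gamma)\|\le e^{s'\ell'(\gamma)+c}$. Then the completion contains an idempotent that acts in each such $\pi$ as a projection onto the invariant vectors.

Take $s'=s/b$ and the finitely supported measures $m_n$ constructed above. By \eqref{eq:star1} with $\pi_0=\pi_1=\pi$ and $L=e^c$, they converge in the completion to an element $p$. By \eqref{eq:star2}, the range of $\pi(p)$ consists of invariant vectors, and $\pi(p)$ fixes every invariant vector because each $m_n$ has mass $1$. So $\pi(p)$ is a projection onto the invariant vectors for every such $\pi$, and $p^2=p$. \qed

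\end{document}
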